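\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ee}{{\rm e}}

\title{Flux Trapping in a Slowly Cooled\\ Lattice Superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quench in a gauge theory can leave thermal magnetic flux behind as vortices.
The existing formulas for their density are estimates in terms of a freeze-out
length. I derive the slow-cooling limit rigorously for a two-dimensional lattice
gauge theory, the frozen superconductor with heat-bath dynamics, keeping flux
quantization, thermal noise and annihilation. If the thermal vortex density
vanishes faster than the vortex mobility, the final density falls as the inverse
square root of the quench time, and I obtain its coefficient and the complete
large-scale vortex distribution. In the opposite case the flux trapping estimate
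fails however slow the quench is, and the density has a Kibble--Zurek exponent.
I also find the trapped spectrum and the vortex density for a film coupled to
the long-wavelength field outside it.
\end{abstract}

\section{INTRODUCTION}
A system that is cooled into an ordered state at a finite rate usually retains
topological defects. For a global symmetry, their number is estimated by the
argument of Kibble~\cite{Kibble} and Zurek~\cite{Zurek}, which compares a
relaxation time with the time that the quench leaves available.

Hindmarsh and Rajantie~\cite{HR} found that a superconductor has a second source
of vortices, the trapping of thermal magnetic flux. In the account given by
Rajantie~\cite{R01}, plane waves longer than some length $\hat\xi$ survive the
quench and leave the vortex density
\begin{equation}
\label{equ:old}
n\approx\frac{e}{2\pi}\,T^{1/2}\hat\xi^{-d/2},
\end{equation}
where $d=2$ for a planar system and $d=3$ for a film in space. He argued that
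these vortices form clusters of equal sign and that they outnumber the others in
slow transitions.

The length $\hat\xi$ has been estimated from assumed photon dispersion
relations~\cite{HR} and, for films, from Ohm's law~\cite{KR}. Simulations have
confirmed the clusters and the dependence on $e$ and $T$~\cite{SBZ,DKR}, and the
trapped spectrum has been modelled by damping the initial field up to a chosen
formation time~\cite{DKR,R09}. The vortices of a quenched film can now be
imaged~\cite{GPK}. To my knowledge, however, neither the coefficient in
Eq.~(\ref{equ:old}) nor the dominance of the mechanism has been derived from
non-linear dynamics with thermal noise.

The purpose of this paper is to give such a derivation in a lattice gauge
theory. As an example of the results, let the temperature fall linearly from
$T_0$ to zero in a time $\tau_Q$. If $E$ is the energy of a vortex, $D$ its
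diffusion constant and $\Sigma_0$ the initial entropy per cell, then
\begin{equation}
\label{equ:entropy}
n\simeq\frac1{2\pi}\left(\frac{T_0\Sigma_0}{ED\tau_Q}\right)^{1/2},
\end{equation}
with a relative error that vanishes for slow quenches of large systems. If
vortex motion is activated, $D\propto\ee^{-U/T}$, the law $\tau_Q^{-1/2}$ holds
with an explicit coefficient for $U<E$. For $U>E$ the exponent changes from
$1/2$ to $E/(E+U)$, so a slow quench does not by itself guarantee
Eq.~(\ref{equ:old}).

The idea that charge fluctuations limit annihilation goes back to Toussaint and
Wilczek~\cite{TW}, among others, and Rajantie applied it to thermal
monopoles~\cite{R03}. Bramson and Lebowitz~\cite{BL} proved that freely
diffusing particles and antiparticles segregate according to a Gaussian field
when there is no pair creation, and I borrow their method of counting
annihilations. Section~\ref{sect:eq} uses standard tools from the theory of
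hydrodynamic limits~\cite{KL}. The main new task is to control the stage between
these two regimes, in which pair creation dies out.

\section{FROZEN SUPERCONDUCTOR}
\label{sect:model}
Let us put the Ginzburg--Landau theory on a square lattice of unit spacing and
fix the modulus of the order parameter. In terms of its phase $\theta$,
\begin{equation}
F=\frac12\sum_{\rm cells}B^2+J\sum_{\rm links}\left[1-\cos(\nabla\theta+eA)\right].
\end{equation}
The limit $J\to\infty$, in which the penetration depth is much shorter than a
cell, is known as the frozen superconductor~\cite{Peskin,NRR}. The flux through
cell $x$ is then $\Phi_0q_x$, where $\Phi_0=2\pi/e$ and the integer $q_x$ is the
vortex number. Thus $F=E\sum_xq_x^2$ with $E=\Phi_0^2/2$, to which a core energy
may be added. We use a periodic $L\times L$ lattice and allow all values of the
total flux. The vortex density is $n=\av{|q_x|}$.

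In equilibrium the $q_x$ are independent, with weights $z^{q^2}$, where
$z=\ee^{-E/T}$. We denote their variance by $\chi$. At high temperature
$\chi\approx T/2E$, which is the white-noise magnetic field of the normal state.
At low temperature $\chi\approx2z$ and the flux is expelled. The two regimes are
joined by a crossover.

The dynamics consists of heat-bath updates of single links, each at the times of
an independent Poisson process of rate $2D$. A link separates two cells, which we
call a bond $b=(x,y)$. An update conserves $Q=q_x+q_y$ and replaces
$\eta_b=(q_x-q_y)/2$ by a new value $\eta\in\mathbb Z+Q/2$ with
\begin{equation}
\label{equ:update}
{\rm Prob}(\eta)\propto z^{2\eta^2}.
\end{equation}
For $z=0$ this means $\eta=0$ or $\eta=\pm1/2$. The mean of $\eta$ is zero, and
we write $v_b$ for its variance, which depends on the parity of $Q$. At low
temperature an isolated vortex diffuses with diffusion constant $D$.

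Both $z$ and $D$ may vary during the quench. We use $\int D\,dt$ as the time
variable $t$, which sets $D=1$, and we call its final value $\tau$. The quench is
then specified by $z$ as a function of $s=t/\tau\in[0,1]$. We assume that $z(s)$
is continuous, non-increasing and continuously differentiable where it is
positive, that $0<z(0)<1$, and that
\begin{equation}
\label{equ:p}
p=\lim_{s\to1}\frac{\ln z(s)}{\ln(1-s)}\in(0,\infty]
\end{equation}
exists. The case in which $z$ reaches zero before the end counts as $p=\infty$.
Linear cooling with $D\propto\ee^{-U/T}$ has $\tau\propto\tau_Q$ and
$1-s\propto\int_0^T\ee^{-U/T'}dT'$, and therefore $p=E/U$.

The system starts in equilibrium. We set $L=M\sqrt\tau$ with $M\ge1$, let
$\tau\to\infty$ at fixed $M$, and take $M\to\infty$ last. The sign $\simeq$ means
that the ratio of the two sides tends to one in this limit. The positive
constants $c$ and $C$ may change from line to line, but they never depend on
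$\tau$.

\section{PLANE WAVES}
\label{sect:waves}
We begin with a bound on the moments of $q(f)=\sum_xf_xq_x$ for real $f$. Write
$|f|^2=\sum_xf_x^2$ and $\|Z\|_j=\av{|Z|^j}^{1/j}$, and condition on the times
and bonds $(x_i,y_i)$ of the $m$ updates before time $t$. Update $i$ averages $q$
over its two cells and then adds $\pm\eta_i$ to them. Put $f^m=f$, and let
$f^{i-1}$ be $f^i$ averaged over the same two cells. Then
\begin{equation}
\label{equ:expand}
q_t(f)=q_0(f^0)+\sum_{i=1}^mc_i\eta_i,\qquad c_i=f^i_{x_i}-f^i_{y_i}.
\end{equation}
As in the averaging process~\cite{AL}, $|f^i|^2-|f^{i-1}|^2=c_i^2/2$, and so
$\sum c_i^2\le2|f|^2$. The initial values are independent, and the $\eta_i$ are
martingale differences with uniformly bounded moments. Burkholder's inequality,
$\|\sum Z_i\|_j^2\le C_j\sum\|Z_i\|_j^2$ for martingale differences and $j\ge2$,
therefore gives
\begin{equation}
\label{equ:moments}
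\|q_t(f)\|_j\le C_j|f|\qquad\mbox{for all }t\le\tau .
\end{equation}

Let us now consider the amplitudes
\begin{equation}
X_k=\frac1L\sum_xq_x\,\ee^{-ik\cdot x/\sqrt\tau},\qquad k\in\frac{2\pi}M\mathbb Z^2,
\end{equation}
with $k/\sqrt\tau$ in the Brillouin zone. An update of $b$ changes $X_k$ by
$d_{kb}(\eta-\eta_b)$, where
$d_{kb}=L^{-1}(\ee^{-ik\cdot x/\sqrt\tau}-\ee^{-ik\cdot y/\sqrt\tau})$. Summation
by parts gives
\begin{equation}
2\sum_bd_{kb}\eta_b=\omega_kX_k,\qquad
\sum_b|d_{kb}|^2=\omega_k\equiv4\sum_{\mu=1}^2\sin^2\frac{k_\mu}{2\sqrt\tau}.
\end{equation}
Here $ck^2\le\tau\omega_k\le k^2$, and $\tau\omega_k\to k^2$ for fixed $k$. The
drift of $X_k$ is exactly $-\omega_kX_k$, so the mean amplitude of an imposed
plane wave is reduced by the factor $\ee^{-k^2}$ in a slow quench. The plane wave
criterion of Ref.~\cite{R01} thus gives $\hat\xi\sim\sqrt\tau$ and predicts
$n\propto\tau^{-1/2}$ for every $p$.

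The jumps also feed each mode, at the rate $2\omega_kw$, where
$w(t)=\av{v_b+\eta_b^2}$ is the same for all bonds by symmetry. Hence
\begin{equation}
\label{equ:second}
\av{|X_k(t)|^2}=\chi(0)\,\ee^{-2\omega_kt}
+\int_0^t2\omega_k\,\ee^{-2\omega_kh}\,w(t-h)\,dh .
\end{equation}
This is exact but not closed, since $w$ depends on how many vortices are present.
We have $v_b\le Cz^2$ for even $Q$, and an odd $Q$ requires a vortex. H\"older's
inequality and Eq.~(\ref{equ:moments}) then show that for any $0<\alpha<1$,
\begin{equation}
\label{equ:w}
w\le C\left(z^2+\av{q_x^2}\right)\le C_\alpha\left(z^2+n^\alpha\right).
\end{equation}

Let $\bar q_\ell$ be the average of $q$ over an $\ell\times\ell$ box. Its
variance is $L^{-2}\sum_k|\beta_k|^2\av{|X_k|^2}$, where the form factor
satisfies $|\beta_k|\le1$ and $L^{-2}\sum_k|\beta_k|^2=\ell^{-2}$. We split the
integral in Eq.~(\ref{equ:second}) at some $h_0\le t$. For $h<h_0$ we use the sum
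rule for $\beta_k$, and for $h>h_0$ we use
$L^{-2}\sum_k\omega_k\ee^{-2\omega_kh}\le C/h^2$. For $t\ge\tau/2$ this gives
\begin{equation}
\label{equ:box}
\av{\bar q_\ell(t)^2}\le\frac1{\ell^2}\sup_{h\le h_0}w(t-h)
+C\int_{h_0}^t\frac{w(t-h)}{h^2}\,dh+\frac C\tau .
\end{equation}

\section{PAIR ANNIHILATION}
\label{sect:ann}
Equations (\ref{equ:w}) and (\ref{equ:box}) bound the net flux in terms of the
vortex density. To obtain a bound in the other direction, we regard cell $x$ as
holding $|q_x|$ labelled vortices of equal sign.

At an update, vortices of opposite sign in the two cells first annihilate, so
that $|Q|$ remain. We then draw $\eta$. If the new values $q_x'$ and $q_y'$ have
opposite signs, the survivors go to the cell of their own sign and
$\min(|q_x'|,|q_y'|)$ pairs are created. Otherwise the survivors are dealt out at
random. By the symmetry $\eta\to-\eta$, each survivor ends in either cell with
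probability $1/2$, whatever the past. The number of new vortices is
$\max(2|\eta|-|Q|,0)$, and its mean is at most $Cz^2$ for every $Q$.

If we continue the path of an annihilated vortex by tossing coins, every path is
a simple random walk. Take two vortices of opposite sign, and say that they meet
when a bond joining their cells is updated. Before that, no update involves both.
While they are adjacent they meet at rate 2, which is also the rate at which one
of two independent walkers would jump onto the other. Their meeting time is
therefore distributed like that of two independent walks, and after it at least
one of them has been annihilated.

We need two standard facts about independent planar walks~\cite{LL}. If they
start in the same $\ell\times\ell$ box, they meet within time $\ell^2$ with
probability at least $c/\ln\ell$. If they start at adjacent sites, they avoid
each other for a time $h\ge2$ with probability at least $c/\ln h$. Periodic
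boundary conditions can only increase the first probability.

For $2\le\ell\le L$, the lattice contains at least $L^2/4\ell^2$ disjoint boxes.
In each we form as many disjoint vortex--antivortex pairs as possible, on average
$\ell^2(n-\av{|\bar q_\ell|})/2$. It follows that
\begin{equation}
n(t+\ell^2)\le n(t)-\frac c{\ln\ell}\left[n(t)-\av{|\bar q_\ell(t)|}\right]
+C\ell^2z(t/\tau)^2 .
\end{equation}
Iterating this over a time $h\le t$, we find
\begin{equation}
\label{equ:ann}
n(t)\le\sup_{t-h\le t'\le t}\av{|\bar q_\ell(t')|}
+C\ell^2\ln\ell\;z\!\left(\frac{t-h}\tau\right)^{2}
+C\exp\left(-\frac{ch}{\ell^2\ln\ell}\right).
\end{equation}

We can now close the inequalities. Choose a finite $\gamma<p$, so that
$z\le C(1-s)^\gamma$, together with $\varepsilon>0$ and $\delta_0$ as follows:
\begin{equation}
\begin{array}{lll}
p>1:&\gamma-5\varepsilon>1,\quad&\delta_0=\tau^{-1/(2\gamma-4\varepsilon)},\\[2pt]
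p\le1:&\gamma-5\varepsilon>0,&\delta_0=\tau^{-1/(1+\gamma+\varepsilon)}.
\end{array}
\end{equation}
In both cases $1/\tau$ is at most $\delta_0^{2\gamma-4\varepsilon}$ and at most
$\delta_0^{1+\gamma+\varepsilon}$. Put $\delta(t)=\delta_0+1-t/\tau$, and let
$\Gamma\ge1$ be the smallest number such that
$n(t)\le\Gamma\delta(t)^{\gamma-2\varepsilon}$ for all $t$. It is finite for each
$\tau$, and Eq.~(\ref{equ:w}) gives
$w(t)\le C\Gamma\delta(t)^{\gamma-3\varepsilon}$.

Consider a time with $\delta=\delta(t)\le1/4$, and take $h=h_0=\delta\tau$ and
$\ell=\lceil\delta^{-\gamma/2}\rceil$. For $t-h\le t'\le t$,
Eq.~(\ref{equ:box}) gives
\begin{equation}
\av{\bar q_\ell(t')^2}\le C\Gamma\left[\delta^{2\gamma-3\varepsilon}
+\frac1\tau\int_\delta^1a^{\gamma-3\varepsilon-2}da+\frac1\tau\right]
\le C\Gamma\delta^{2\gamma-4\varepsilon},
\end{equation}
because the integral is bounded for $p>1$ and is at most
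$C\delta^{\gamma-3\varepsilon-1}$ for $p\le1$. The second term of
Eq.~(\ref{equ:ann}) is at most $C\delta^\gamma\ln(1/\delta)$. The third falls
faster than any power of $\tau$, since $h/\ell^2\ge c\delta_0^{-\varepsilon}$.
Thus $n(t)\le C\Gamma^{1/2}\delta^{\gamma-2\varepsilon}$. For $\delta>1/4$ the
same follows from Eq.~(\ref{equ:moments}). Hence $\Gamma\le C\Gamma^{1/2}$, and
we conclude that throughout the quench
\begin{equation}
\label{equ:apriori}
n(t)\le C\delta(t)^{\gamma-2\varepsilon},\qquad
w(t)\le C\delta(t)^{\gamma-3\varepsilon}.
\end{equation}

\section{THERMAL EQUILIBRIUM}
\label{sect:eq}
To find the coefficient we need the actual distribution of the long waves. We
first show that the short-distance fluctuations which drive them stay in
equilibrium.

Let $\mu_t$ be the distribution of $q$ at time $t$, let $\pi_s$ be the
equilibrium distribution, and let $P_b\mu$ be the result of updating $b$. The
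relative entropy $H$ is convex, and for a heat-bath update
$H(\mu|\pi_s)=H(P_b\mu|\pi_s)+H(\mu|P_b\mu)$. On an interval $[0,s_1]$ on which
$z>0$, this gives
\begin{equation}
\frac d{dt}H(\mu_t|\pi_{t/\tau})\le-2\sum_bH(\mu_t|P_b\mu_t)+\frac{CL^2}\tau ,
\end{equation}
where the last term comes from the change of $z$ and is bounded with
Eq.~(\ref{equ:moments}). The entropy starts at zero and stays non-negative. By
translation invariance,
$\int_0^{s_1}H(\mu_{s\tau}|P_b\mu_{s\tau})\,ds\le C/\tau$ for every bond.

Any sequence $\tau\to\infty$ therefore has a subsequence along which the
integrand tends to zero for almost every $s$ with $z(s)>0$. Fix such an $s$. By
Eq.~(\ref{equ:moments}), the distributions $\mu_{s\tau}$ have limit points on the
infinite lattice, and by Pinsker's inequality each of them is invariant under all
$P_b$. Such a distribution is symmetric under the exchange of adjacent cells,
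and hence under all finite permutations. By de Finetti's theorem it is a mixture
of product measures with identical factors $\rho$.

Since $\rho$ can be read off from the cells outside $b$, each of these products
is itself invariant under $P_b$. This means that
$\rho(q)\rho(q')z^{-q^2-q'^2}$ depends only on $q+q'$, which forces
$\rho(q)\propto z^{q^2}\ee^{\lambda q}$. Equation~(\ref{equ:moments}) gives
$\av{\bar q_\ell^2}\le C/\ell^2$, so $\rho$ has zero mean and $\lambda=0$. Thus
$\mu_{s\tau}\to\pi_s$ locally. The same holds inside an interval on which $z=0$,
where Eq.~(\ref{equ:ann}) gives $\limsup n\le C/\ell$ for every fixed $\ell$.

Let $a_b$ stand for either $v_b$ or $\eta_b^2$. Both have the equilibrium mean
$\chi/2$. For a continuous function $f$, and a sum over the bonds of one
direction, we obtain
\begin{equation}
\label{equ:local}
\int_0^1ds\,\Big\langle\Big|\frac1{L^2}\sum_bf(x/\sqrt\tau)
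\left[a_b-\chi(s)/2\right]\Big|\Big\rangle\to0 .
\end{equation}
Indeed, $a_b$ may be replaced by its average over a box of fixed side $\ell$. By
local convergence and Eq.~(\ref{equ:moments}), the mean deviation of this average
from $\chi/2$ tends to its equilibrium value, which is $O(1/\ell)$.

Now fix a finite set of wave vectors, symmetric under $k\to-k$, and use $s$ as
the time variable. The processes
\begin{equation}
\label{equ:mart}
Z_k(s)=X_k(s)-X_k(0)+\tau\omega_k\int_0^sX_k\,ds'
\end{equation}
are martingales. By Eq.~(\ref{equ:local}), the predictable covariation of $Z_k$
and $Z_{k'}^*$ converges in probability,
\begin{equation}
2\tau\int_0^sds'\sum_bd_{kb}d_{k'b}^*\,(v_b+\eta_b^2)\to
2k^2\delta_{kk'}\int_0^s\chi\,ds' .
\end{equation}
There are on average $4M^2\tau^2$ updates and $|d_{kb}|\le C/\tau$, so the fourth
powers of the jumps have a sum of mean $O(\tau^{-2})$. The largest jump therefore
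tends to zero in mean square.

Under these two conditions, the martingale central limit theorem (Theorem 7.1.4
of Ref.~\cite{EK}) states that the $Z_k$ converge to continuous Gaussian
processes with independent increments and the limiting covariance. The conditions
are unaffected by a bounded reweighting of the initial state, so the limit is
independent of the $X_k(0)$, which are themselves asymptotically Gaussian. The
solution of the linear equation (\ref{equ:mart}) depends continuously on $Z_k$.
At any times with $s\to1$, the $X_k$ thus converge to Gaussian variables,
independent apart from $X_{-k}=X_k^*$, with variance
\begin{equation}
\label{equ:S}
S(k)=\chi(0)\,\ee^{-2k^2}+\int_0^12k^2\chi(s)\,\ee^{-2k^2(1-s)}ds
=\int_0^1\ee^{-2k^2(1-s)}\,[-d\chi(s)] .
\end{equation}

\section{FLUX TRAPPING}
\label{sect:trap}
Let $p>1$. Since $\chi\le Cz$, the spectrum (\ref{equ:S}) is summable. It defines
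a Gaussian field $G(y)$ on a torus of side $M$, with covariance
$M^{-2}\sum_kS(k)\ee^{ik\cdot y}$. We shall show that this field accounts for all
but a vanishing fraction of the vortices.

Take $\ell=\lceil\delta_0^{-\gamma/2}\rceil$, which is much less than
$\sqrt\tau$, and regard $Y=\sqrt\tau\,\bar q_\ell$ as a function of the position
$y=x/\sqrt\tau$ of the box. Its Fourier coefficients are $\beta_kX_k/M$, and
$\beta_k\to1$ for fixed $k$. Let $Y^>$ be the part with $|k|>k_0$, at a time
between $\tau-\delta_0\tau$ and $\tau$. We repeat the derivation of
Eq.~(\ref{equ:box}), splitting the integral at $\delta_0\tau$ and at $a\tau$ with
$a<1/2$. With Eq.~(\ref{equ:apriori}), the three parts give
\begin{equation}
\label{equ:tail}
\av{(Y^>)^2}\le C\delta_0^{\varepsilon}+Ca^{\gamma-3\varepsilon-1}
+C\sum_{|k|>k_0}\ee^{-cak^2}.
\end{equation}
This vanishes if we take $\tau\to\infty$, $k_0\to\infty$ and $a\to0$, in that
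order. The remaining modes converge by Section~\ref{sect:eq}. Hence $Y\to G$ in
distribution in $L^2$, with bounded second moments, and
$\av{|Y|}\to\av{|G|}$ uniformly over these times.

Now apply Eq.~(\ref{equ:ann}) with $t=\tau$ and $h=\delta_0\tau$. Its last two
terms are $O(\delta_0^\gamma\ln\tau)$, which is negligible compared with
$\tau^{-1/2}=\delta_0^{\gamma-2\varepsilon}$. On the other hand,
$n\ge\av{|\bar q_\ell|}$ always holds. The two bounds coincide in the limit, and
\begin{equation}
\label{equ:finiteM}
\lim_{\tau\to\infty}\sqrt\tau\,n=\av{|G|}
=\left[\frac2{\pi M^2}\sum_kS(k)\right]^{1/2}.
\end{equation}
For $M\to\infty$ the sum $M^{-2}\sum_k$ becomes $\int d^2k/(2\pi)^2$, and each
Gaussian in Eq.~(\ref{equ:S}) integrates to $1/[8\pi(1-s)]$. We arrive at the
main result: for every quench with $p>1$, the final vortex density is
\begin{equation}
\label{equ:main}
n\simeq\frac1{2\pi}\left[\frac1\tau\int_0^1\frac{-d\chi(s)}{1-s}\right]^{1/2}.
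\end{equation}
It contains only the diffusion time and an equilibrium function.

For linear cooling at constant $D$ and $E$, we have $\tau=D\tau_Q$ and
$1-s=T/T_0$. The energy per cell is $E\chi$, so $E\,d\chi/T$ is the differential
of the entropy per cell. The integral then equals $T_0\Sigma_0/E$, which proves
Eq.~(\ref{equ:entropy}). For $E=\Phi_0^2/2$ the result has the form
(\ref{equ:old}), with
\begin{equation}
T=T_0,\qquad\hat\xi=\pi\left(2D\tau_Q/\Sigma_0\right)^{1/2}.
\end{equation}
Keeping only the damped initial field, the term $\chi(0)\ee^{-2k^2}$ in
Eq.~(\ref{equ:S}), would replace the integral by $\chi(0)$. At high $T_0$ this
underestimates $n$ by the factor $(2\Sigma_0)^{1/2}$, which grows without bound.
Most of the trapped flux is then generated during the quench.

\section{SPATIAL DISTRIBUTION}
\label{sect:space}
The same argument tells us where the vortices are when $p>1$. Let $Y_\pm$ be
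$\sqrt\tau$ times the density of positive or negative vortices in the box. Then
$Y_\pm\ge\max(\pm Y,0)$, and Eq.~(\ref{equ:finiteM}) says that
\begin{equation}
\label{equ:segr}
\av{Y_++Y_--|Y|}\to0 .
\end{equation}
Consequently, in distribution in $L^1$,
\begin{equation}
\label{equ:field}
(Y_+,Y_-)\to\big(\max(G,0),\,\max(-G,0)\big).
\end{equation}
The clusters are the regions in which $G$ has a fixed sign, and the fraction of
vortices that have the wrong sign for their box tends to zero.

Reference~\cite{R01} describes the clusters by the mean net vortex number
$N_C(r)$ within distance $r$ of a positive vortex. It predicts $1+cr^2$ at short
distances and a plateau at long ones, with undetermined constants. In our
notation,
\begin{equation}
nN_C(r)=\sum_{|x|\le r}\av{q_0q_x}=\sum_k\phi_k\av{|X_k|^2},\qquad
\phi_k=\frac1{L^2}\sum_{|x|\le r}\ee^{ik\cdot x/\sqrt\tau}.
\end{equation}
Let $r/\sqrt\tau$ be fixed. Each term converges by Section~\ref{sect:eq} and
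Eq.~(\ref{equ:moments}), so we only have to bound the tail of the sum. Equations
(\ref{equ:second}) and (\ref{equ:apriori}) give
\begin{equation}
\av{|X_k|^2}\le C|k|^{-2(\gamma-3\varepsilon)}+C\delta_0^{\gamma-3\varepsilon}.
\end{equation}
The first term is summable, and $|\phi_k|\le1$. For the second, we note that
$L^2\sum_k\omega_k|\phi_k|^2$ is the number of bonds leaving the disc and that
$\sum_{k\ne0}\omega_k^{-1}\le CL^2\ln L$. The Cauchy--Schwarz inequality gives
$\sum_{k\ne0}|\phi_k|\le C\tau^{1/4}(\ln\tau)^{1/2}$. Its product with
$\delta_0^{\gamma-3\varepsilon}$ tends to zero, because $\gamma>4\varepsilon$. We
may therefore use the spectrum (\ref{equ:S}), and obtain
\begin{equation}
\label{equ:NC}
N_C(r)\simeq\frac1n\int_0^1\left[1-\exp\left(-\frac{r^2}{8\tau(1-s)}\right)\right]
[-d\chi(s)] .
\end{equation}
By Eq.~(\ref{equ:main}), this function starts as $\pi^2nr^2/2$, whatever the
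cooling history. Its plateau is $\chi(0)/n$, in agreement with the conservation
argument of Ref.~\cite{R09}.

\section{KIBBLE--ZUREK REGIME}
\label{sect:KZ}
Let us now turn to $p\le1$. Up to a logarithm, the equilibrium vortex gas relaxes
in a time $1/z$. Following Zurek's reasoning, in the form used for cooling to
zero temperature~\cite{Krapivsky}, we equate this with the remaining time
$(1-s)\tau$. That suggests a freeze-out at a time
\begin{equation}
\hat h=\tau^{p/(1+p)}
\end{equation}
before the end, and a density $1/\hat h$. We shall prove that this exponent is
correct.

In Eq.~(\ref{equ:apriori}) we can take $\gamma$ arbitrarily close to $p$ and
$\varepsilon$ arbitrarily small. Uniformly in $h$, this gives the upper bound
\begin{equation}
\label{equ:upper}
n(\tau-h),\;w(\tau-h)\le\tau^{o(1)}\,\hat h^{-1}\left(1+h/\hat h\right)^p .
\end{equation}

For the lower bound, fix a small $\epsilon>0$ and put
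$h=\hat h\tau^{-\epsilon}$ and $\ell=\sqrt h\ln\tau$. A random walk moves further
than $\ell$ within time $h$ with probability at most $C\exp(-c\ln^2\tau)$. The
mean number of vortices present during the last interval of length $h$ is bounded
by a power of $\tau$. Apart from a probability that falls faster than any power,
none of their paths moves that far.

Consider an update at a time between $\tau-h$ and $\tau-h/2$. By
Eq.~(\ref{equ:upper}), the region within distance $3\ell$ is empty just before
it, except with probability $\tau^{-\epsilon+o(1)}$. If it is empty, the update
creates a single pair with probability at least $cz^2$. The two paths then avoid
each other until the end with probability at least $c/\ln\tau$. The probability
that another pair is created in the region before the end is at most
$C\ell^2hz^2\le\tau^{-2\epsilon+o(1)}$, which is much smaller. If the paths do not
meet, no other pair is created there and no path moves further than $\ell$, both
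vortices survive. Summing over the updates, we find
\begin{equation}
n\ge\frac{ch}{\ln\tau}\,z\!\left(1-\frac h{2\tau}\right)^{2}
=\hat h^{-1}\tau^{-(1+2p)\epsilon+o(1)} .
\end{equation}
Since $\epsilon$ is arbitrary, the final density for $p\le1$ is
\begin{equation}
\label{equ:KZ}
n=\tau^{-p/(1+p)+o(1)} .
\end{equation}

For $p<1$ this exceeds the plane wave prediction $\tau^{-1/2}$ by a power of
$\tau$. The large clusters are absent too. For a box with
$\hat h\le\ell^2\le\tau$, Eqs.~(\ref{equ:box}) and (\ref{equ:upper}) with
$h_0=\ell^2$ give
\begin{equation}
\av{\bar q_\ell^2}/n^2\le\tau^{o(1)}\left(\hat h/\ell^2\right)^{1-p}.
\end{equation}
A box whose mean number of vortices grows as any positive power of $\tau$ thus
has a net charge that is negligible compared with that number. The boundary
between the two mechanisms lies exactly at $p=1$.

\section{THREE DIMENSIONS}
\label{sect:3d}
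In a film, a normal field $B_\kappa$ of wave number $\kappa$ also has the energy
$|B_\kappa|^2/\kappa$ in the surrounding space~\cite{KR}. We keep this energy for
all modes with $|k|\le K$, and represent the shorter wavelengths by the cell
energy $E$. The quench is made at fixed $T$ by raising $E$, with $p>1$. Then
$F/T$ acquires the term
\begin{equation}
W=\frac12\sum_ku_k|X_k|^2,\qquad u_k=\frac g{|k|},\qquad
g=\frac{2\Phi_0^2\sqrt\tau}T,
\end{equation}
with $u_k=0$ for $k=0$ and for $|k|>K$. We include $W$ both in the initial state
and in the updates. We let $\tau\to\infty$ at fixed $g$ and $K$, and afterwards
remove $K$ and then $M$. In this limit $T\sqrt\tau/\Phi_0^2\to\infty$, which is
the condition of Ref.~\cite{R01} for many vortices per domain.

The weight (\ref{equ:update}) is now multiplied by
$\exp(-F_b\eta-\kappa_b\eta^2)$, where
\begin{equation}
\kappa_b=\frac12\sum_ku_k|d_{kb}|^2\le\frac C{\tau^2},\qquad
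F_b=\sum_ku_kX_kd_{kb}^*-2\kappa_b\eta_b .
\end{equation}
Note that $F_b=q(f)$ for some $f$ with $|f|\le C/\tau$. The new weight at
distance $j$ from its maximum is smaller by at least the factor
$z(0)^{2j(j-1)}$, so the central moments of $\eta$ are still uniformly bounded.
Differentiating the mean $m_b$ of $\eta$ with respect to $F_b$ and $\kappa_b$, we
obtain
\begin{equation}
\label{equ:mean}
|m_b|\le C|F_b|,\qquad m_b=-v_bF_b+O(F_b^2+\kappa_b|F_b|),
\end{equation}
while the variance is $v_b+O(|F_b|+\kappa_b)$. The earlier proof carries over in
three steps.

First, the moment bound survives. Condition again on the update times and bonds,
and let $y_m$ be the supremum of $\|q(f)\|_j^2$ over $|f|=1$ after $m$ updates.
The initial distribution has a bounded density with respect to the one without
$W$, because $W\ge0$ and its mean is bounded. In Eq.~(\ref{equ:expand}), we
separate the means of the $\eta_i$ and bound their contribution with the
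Cauchy--Schwarz inequality. This gives $y_m\le C+C\tau^{-2}\sum_{i<m}y_i$, and so
$y_m\le C\exp(Cm/\tau^2)$. Averaging over the Poisson variable $m$ proves
Eq.~(\ref{equ:moments}).

Second, we compare the distributions ${\cal P}$ and ${\cal P}_0$ of the whole
history with and without $W$. The initial state contributes a bounded amount to
their relative entropy. By Jensen's inequality, an update contributes at most
$-F_bm_b+\kappa_bv_b$, whose mean is $O(\tau^{-2})$. Thus
$H({\cal P}|{\cal P}_0)\le C$. The entropy inequality
\begin{equation}
{\cal P}(A)\le\frac{H({\cal P}|{\cal P}_0)+\ln2}{\ln[1/{\cal P}_0(A)]}
\end{equation}
shows that events which become improbable without $W$ also become improbable with
it. The space averages in Eqs.~(\ref{equ:local}), (\ref{equ:tail}) and
(\ref{equ:segr}) therefore still tend to zero in probability.

Third, $X_k$ has the extra drift $2\tau\sum_bd_{kb}m_b$ per unit $s$. By
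Eq.~(\ref{equ:mean}), it equals
\begin{equation}
-2\sum_{k'}u_{k'}X_{k'}\;\tau\sum_bd_{kb}d_{k'b}^*v_b
\end{equation}
up to an error of mean size $O(1/\tau)$. Equations (\ref{equ:local}) and
(\ref{equ:moments}) allow us to replace this by $-k^2u_k\chi X_k$ under the time
integral. The limit of the martingale is unchanged, and the initial variance
becomes $\chi(0)/[1+u_k\chi(0)]$.

Equation~(\ref{equ:field}) therefore holds for the film as well. Solving the
linear equation for a mode with $0<|k|\le K$, we find the spectrum
\begin{equation}
\label{equ:Sfilm}
S(k)=\frac{|k|}g\left[\frac{g\chi(0)}{|k|+g\chi(0)}\,\ee^{-2k^2}R(0)
+\int_0^1\ee^{-2k^2(1-s)}\,dR(s)\right],
\end{equation}
where $R(s)=\exp(-2g|k|\int_s^1\chi\,ds')$. Since $W$ only lowers the initial
variance and adds damping, the spectrum is bounded by Eq.~(\ref{equ:S}), and the
limits $K\to\infty$ and $M\to\infty$ exist by dominated convergence. The
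covariance of $|G(0)|$ and $|G(y)|$ is at most $\av{G(0)G(y)}^2/\av{G^2}$, so the
space average of $|G|$ has variance $O(M^{-2})$. The number of vortices per cell
thus satisfies, in probability,
\begin{equation}
\label{equ:nfilm}
n\simeq\left[\frac2{\pi\tau}\int\frac{d^2k}{(2\pi)^2}S(k)\right]^{1/2}.
\end{equation}

The result simplifies if pair creation stops at some $s_*<1$, the first zero of
$z$. Then $R$ is the distribution function of a probability measure on
$[0,s_*]$, which concentrates at $s_*$ as $g\to\infty$. The bracket in
Eq.~(\ref{equ:Sfilm}) is at most $\ee^{-2k^2(1-s_*)}$, and tends to this value.
Large $g$ means that the exterior field dominates the energy of the long waves in
the normal state, as Ref.~\cite{R01} assumes. Carrying out the integral and
restoring SI units, we obtain in this limit
\begin{equation}
\label{equ:film}
n\simeq\frac1{\Phi_0}\left(\frac{\mu_0k_BT}{\hat\xi^3}\right)^{1/2},\qquad
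\hat\xi^2=8\pi\int_{t_*}^{t_f}D\,dt ,
\end{equation}
where the integral runs over physical time, from the end of pair creation to the
measurement. For finite $g$, the right-hand side is an upper bound on the
limiting density.

This is Eq.~(\ref{equ:old}) for $d=3$, with a definite length and coefficient.
The exponent $3/4$ of the time agrees with the estimate of Kibble and
Rajantie~\cite{KR}, but the diffusion constant is that of a single vortex, where
they used the inverse conductivity of the film. Moreover, the term in
Eq.~(\ref{equ:Sfilm}) that carries the initial field is suppressed by $R(0)$ and
drops out at large $g$. A plane wave imposed at the cluster scale before the
quench is erased, although thermal flux of the same wavelength is trapped.

\section{CONCLUSIONS}
I have derived the outcome of a slow quench in a lattice superconductor from its
microscopic dynamics. For $p>1$, flux trapping produces almost all the vortices,
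and Eqs.~(\ref{equ:main}), (\ref{equ:field}) and (\ref{equ:NC}) give their
density and large-scale distribution without adjustable parameters. For $p<1$,
the density obeys Eq.~(\ref{equ:KZ}) and there are no large clusters. With
activated vortex motion, the deciding question is whether it costs more energy to
create a vortex than to move it.

The proofs rely on the frozen limit and on heat-bath dynamics, which together
make the mean flux current linear. They do not cover a finite penetration depth
or the relativistic equations simulated in Refs.~\cite{HR,R01}, and they do not
contradict the exponent measured there. For the film, I removed the cutoff on the
exterior field only after taking the slow limit, and I have not shown that these
limits commute.

Within these limits, the results suggest a test that needs no dynamical input. In
the planar flux trapping regime, $N_C(r)$ should rise as $\pi^2nr^2/2$ at
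distances between the vortex spacing and the cluster size, and level off at
$\chi(0)/n$. Both $n$ and $N_C(r)$ can be read from images of the final vortex
configuration.

\end{document}
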